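\documentclass[a4paper,aps,prd,10pt,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\jp#1{\langle #1\rangle}
\def\S{\mathcal{S}}

\begin{document}
\title{Ringing of deformed black holes: Would exact frequencies close the window for non-Kerr geometries?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sizable deformations of the Kerr metric are known to reproduce a few scalar quasinormal frequencies within a few percent. We prove that the agreement can be made exact for infinitely many modes, without changing the mass or the spin. For every subextremal Kerr black hole we construct smooth black holes with the same asymptotics, temperature and shadow, and with a horizon area as close as desired to any prescribed value. Without rotation they possess \emph{every} Schwarzschild frequency, for all multipoles and overtones. With rotation they possess all Kerr frequencies in $|\Re\omega|\le f(|\Im\omega|)$, for any given increasing function $f$. Additional modes can be excluded from any prescribed compact range, except near degenerate Kerr modes. The same Kerr frequencies can also be given to the Konoplya--Zhidenko black hole, whatever its deformation parameter, by an arbitrarily small correction of the metric.
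\end{abstract}
\maketitle

\section{Introduction}

The ringdown of a merger remnant is now measured well enough to compare several quasinormal modes with the Kerr prediction \cite{LVK}. A deformed black hole could pass such a test at three levels:
\begin{enumerate}
\item a few of its frequencies agree with the Kerr ones within the experimental error;
\item a few of them agree exactly;
\item infinitely many of them, including arbitrarily high overtones, agree exactly.
\end{enumerate}
Konoplya and Zhidenko \cite{KZ} reached the first level for a test scalar field. Their WKB estimate allows the horizon radius to move by tens of percent while the $\ell=m=2$ frequency stays within $3\%$, if the spin is varied as well. They also found ten modes of a Kerr and a Kerr--Sen black hole, with different spins, that agree to about $2\%$.

Later work suggests that more modes and better precision should remove this degeneracy, since overtones react strongly to deformations near the horizon \cite{overtones}; see \cite{VK} for the related inverse problem. A conformal rescaling keeps the shadow and the electromagnetic modes, but the rescalings studied in \cite{conformal} shift the scalar modes. The strongest exact result known to us is that of Globlek \cite{Globlek}, who found pairs of different black holes with identical spectra, such as the Reissner--Nordstr\"om and Kaluza--Klein ones. That duality is discrete, and it maps the Schwarzschild and Kerr black holes to themselves.

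Here we show that \emph{the third level is reached for the Schwarzschild and Kerr black holes, by deformations that change the horizon by an arbitrary amount}. A deformation reflects waves, and a frequency survives if the reflection vanishes at that frequency. We cancel the reflection by weak distant shells, one horizontal strip of the frequency plane at a time.

The strong effect of weak distant perturbations on the spectrum is well known \cite{instability}. Our linear step is an interpolation of Ingham's type \cite{Ingham}, and its nonlinear use is in the spirit of \cite{PT}. Prescribed sets of resonances of a single half-line operator were constructed in \cite{BG}. In our problem one function must serve infinitely many radial equations at once, and it must come from a regular metric.

In Sec.~II we introduce the metrics and state the results. Sections~III and IV describe the wave solutions and construct a single shell. In Sec.~V we treat the metric of \cite{KZ}, and in Sec.~VI the black holes with a prescribed horizon area.

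\section{Kerr vs deformed Kerr space-time}

Fix $M$ and $|a|<M$, and consider the line element
\begin{equation}\label{metric}
ds^2=\Omega^2(r)\Big[-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+\frac{\sin^2\theta}{\Sigma}(a\,dt-\varrho^2d\phi)^2\Big],
\end{equation}
$$\Sigma=r^2+a^2\cos^2\theta,\qquad \varrho^2=r^2+a^2,\qquad \Delta=r^2-2Mr+a^2-\eta/r .$$
For $\Omega=1$ this is the metric of \cite{KZ}, which is the Kerr metric when $\eta=0$. We allow any $\eta$ for which the largest real root $r_+$ of $\Delta$ is positive and simple. The tortoise coordinate is given by $dx=\varrho^2dr/\Delta$, and a prime denotes $d/dx$. The horizon has surface gravity $\kappa$ and angular velocity $\varpi=a/\varrho^2(r_+)$.

Call a function \emph{negligible} at $x=+\infty$ or $x=-\infty$ if it and all its derivatives decay there faster than any exponential. We take $\Omega$ smooth and positive, with $\Omega-1$ negligible at $+\infty$ and $\Omega-\Omega_h$ negligible at $-\infty$ for a constant $\Omega_h>0$. Such a factor has the following properties:
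\begin{enumerate}
\item it changes neither the mass, nor the angular momentum, nor any coefficient of the expansion at infinity;
\item it is smooth in $r$ at the horizon, because $r-r_+\sim e^{2\kappa x}$; it keeps $\kappa$ and $\varpi$ and multiplies the horizon area by $\Omega_h^2$;
\item it affects neither light rays nor the Maxwell equations, so it keeps the shadow and the electromagnetic modes.
\end{enumerate}

For a massless, minimally coupled scalar field put $\Phi=e^{-i\omega t+im\phi}Y(\theta)u(x)/(\Omega\varrho)$. The equation $\Box\Phi=0$ separates into
$$-\frac{1}{\sin\theta}\partial_\theta(\sin\theta\,\partial_\theta Y)+\Big(a\omega\sin\theta-\frac{m}{\sin\theta}\Big)^2Y=\lambda Y$$
and
\begin{equation}\label{radial}
u''+(U-v)u=0,\qquad U=\Big(\omega-\frac{am}{\varrho^2}\Big)^2-\lambda A-\frac{\varrho''}{\varrho},\qquad A=\frac{\Delta}{\varrho^4},\qquad v=\frac{(\Omega\varrho)''}{\Omega\varrho}-\frac{\varrho''}{\varrho}.
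\end{equation}
The potential $v$ is the same for all modes. A \emph{label} is a triple $(\omega,\lambda,m)$ in which $\lambda$ is an eigenvalue of the angular equation. For $a=0$ we have $\lambda=\ell(\ell+1)$ and omit $m$. Throughout we leave aside the labels with $\Re\omega=0$ or $\Re\omega=m\varpi_{\rm Kerr}$, and we write $\sigma=\omega-m\varpi$.

For $v=0$ an \emph{ingoing} solution is $e^{-i\sigma x}$ times a function analytic in $r$ at $r_+$. A nonzero one always exists by the Frobenius method, and it is unique up to a factor if $\Re\sigma\neq0$. The \emph{outgoing} solution behaves as $e^{i\omega x}$ and decays as $x\to\pm i\infty$ in a right half-plane, for $\pm\Re\omega>0$. If $v$ is negligible, Volterra iteration gives unique solutions of (\ref{radial}) that differ from these by negligible terms at the respective ends, and we give them the same names. This agrees with analytic continuation from $\Im\omega>0$.

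A label is a \emph{mode} if its ingoing and outgoing solutions are proportional. Modes come in mirror pairs $(\omega,\lambda,m)$ and $(-\bar\omega,\bar\lambda,-m)$. A mode is \emph{simple} if $\lambda$ is an algebraically simple eigenvalue and the Wronskian of the two solutions has a simple zero along the branch $\lambda(\omega)$.

We use two known facts. A \emph{strip} means a region $|\Im\omega|\le\Gamma$.

(F1) Kerr modes have $\Im\omega<0$ \cite{stability}. A bounded set of frequencies contains only finitely many of them, all $\lambda$ and $m$ counted. Indeed, by \cite{Stucker} they are poles of finite rank, discrete in $-\pi<\arg\omega<2\pi$, and do not accumulate at $0$ within closed subsectors.

(F2) For Schwarzschild, all but finitely many modes with $\Re\omega>0$ in a given strip have the form
\begin{equation}\label{lattice}
\lambda=\ell(\ell+1),\qquad \omega=\frac{\ell+\frac12-i(n+\frac12)}{3\sqrt3\,M}+O(1/\ell),\qquad n=0,1,\dots,
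\end{equation}
with at most one mode for each pair $(\ell,n)$. The lattice is derived in \cite{lattice}, and its completeness up to finitely many modes is proved in \cite{Stucker2}.

Let $\S$ be a mirror-symmetric set of Kerr modes with pairwise distinct frequencies. Distinctness loses no frequency, since one may keep one mode for each. We consider two cases:
\begin{itemize}
\item[(a)] $a$ is arbitrary, and each strip contains finitely many members of $\S$;
\item[(b)] $a=0$, and $\S$ is unrestricted.
\end{itemize}
By (F1), case (a) allows all frequencies with $|\Re\omega|\le f(|\Im\omega|)$, for any increasing $f$. Case (b) allows the whole Schwarzschild spectrum. In both cases the frequencies in each strip are uniformly separated from one another and from the real and imaginary axes.

\begin{theorem}\label{T1}
Let $\S$ be as in (a), and let $\eta$, $r_1$, $N$ and $\varepsilon>0$ be given. There is a factor $\Omega$, constant for $r\le r_1$ and with $|\partial_x^n(\Omega-1)|<\varepsilon$ for $n\le N$, such that every member of $\S$ is a mode of (\ref{metric}).
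\end{theorem}

\begin{theorem}\label{T2}
Let $\eta=0$ and let $\S$ be as in (a) or (b). Let $\Omega_*>0$, $\varepsilon>0$ and a compact set $K$ of labels be given. There is a factor $\Omega$ with $|\Omega_h-\Omega_*|<\varepsilon$ such that:
\begin{itemize}
\item[(i)] every member of $\S$ is a mode of (\ref{metric});
\item[(ii)] any other mode in $K$ lies within $\varepsilon$ of a Kerr mode in $K$ that is not simple or not in $\S$.
\end{itemize}
In particular, if the Kerr modes in $K$ are simple and belong to $\S$, the two black holes have exactly the same modes in $K$.
\end{theorem}

For $\Omega_h\ne1$ this black hole is not a Kerr black hole, since it has the Kerr mass and spin but a different area.

\section{Waves near the horizon and at infinity}

Let $\psi$ solve (\ref{radial}) with $v=0$, and put $p=\psi'/\psi$. For a solution $u$ of the full equation, the \emph{mismatch} $z=u'/u-p$ obeys
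\begin{equation}\label{riccati}
z'+2pz+z^2=v .
\end{equation}

\begin{lemma}\label{L1}
Let $D\subset\mathbb C$ be open and convex, with $D+s\nu\subset D$ for $s\ge0$, where $|\nu|=1$. Let $h$ and $w$ be holomorphic in $D$, with $\Re(\nu h)\le-\mu<0$ and $|w|\le\mu^2/4$. Then $z'+2hz+z^2=w$ has a unique holomorphic solution with $|z|\le\mu/4$, and $|z(x)|\le\mu^{-1}\sup_{s\ge0}|w(x+s\nu)|$.
\end{lemma}

\emph{Proof.} For bounded $z$ the equation is equivalent to
$$z(x)=-\nu\int_0^\infty\exp\Big(2\int_x^{x+s\nu}h\Big)\,(w-z^2)(x+s\nu)\,ds .$$
The exponential is at most $e^{-2\mu s}$ in modulus. The right side therefore maps the ball $|z|\le\mu/4$ into itself, with Lipschitz constant $1/4$. On each ray $\sup|z|\le(\sup|w|+\frac\mu4\sup|z|)/(2\mu)$, which gives the last bound. $\square$

The function $r(x)$ is holomorphic in half-planes $\pm\Re x\gg1$. On the right $r\sim x$, and on the left $r$ is a holomorphic function of $e^{2\kappa x}$. Put $y=x$ in case (a) and for compact sets of labels. In case (b) define $y$ in these half-planes by $y'=(1-27M^2A)^{1/2}$. Then (\ref{lattice}) gives, in each strip,
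$$U-\omega^2y'^2=(27M^2\omega^2-\lambda)A-\varrho''/\varrho,\qquad 27M^2\omega^2-\lambda=O(|\omega|).$$

Apply Lemma~\ref{L1} with $w=-(U+h^2+h')$, so that $h+z$ is the logarithmic derivative of a solution with $v=0$. Take $h=\pm i\omega y'$ on the right and $h=-i\sigma y'$ on the left. Choose $\nu=\pm i$ so that $\Re(\nu h)<0$; then $\mu$ is comparable to $|\Re\omega|$ or $|\Re\sigma|$. We obtain
\begin{equation}\label{asympt}
p=i\omega y'+O(|x|^{-2}),\qquad \tilde p=-i\omega y'+O(|x|^{-2}),\qquad p^{\rm in}=-i\sigma y'+O(e^{2\kappa\Re x}).
\end{equation}
Here $p$ belongs to the outgoing solution $\psi$. The function $\tilde p$ belongs to a solution $\tilde\psi$ that decays along the positive real axis when $\Im\omega<0$. By uniqueness $p^{\rm in}$ is periodic in $\Im x$, so it belongs to the ingoing solution; we use it only for $\eta=0$.

By Cauchy's estimates, (\ref{asympt}) holds with all derivatives. It is uniform over compact sets of labels and over the members of $\S$ in a strip. In case (b) we have $w=O(|\omega|)$, while $\mu^2$ is of order $|\omega|^2$. Hence there is an $X_0$, independent of the strip, such that (\ref{asympt}) holds on $|\Re x|\ge X_0$ for all but finitely many modes of each strip. In case (a) we fix any sufficiently large $X_0$.

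Next consider (\ref{riccati}) on a compact real interval on which $p=\pm i\omega y'+O(1)$ in $C^\infty$, with $y'>0$ and $\omega\to\infty$ in a strip. The WKB approximations and their residuals are
\begin{equation}\label{WKB}
z^{[0]}=0,\qquad z^{[s+1]}=\frac{v-z^{[s]\prime}-(z^{[s]})^2}{2p},\qquad \mathcal R_s=z^{[s]\prime}+2pz^{[s]}+(z^{[s]})^2-v .
\end{equation}
The differences $d_s=z^{[s]}-z^{[s-1]}$ satisfy
$$d_1=\frac v{2p},\qquad d_{s+1}=-\frac{d_s'+(z^{[s]}+z^{[s-1]})d_s}{2p},\qquad \mathcal R_s=-2p\,d_{s+1}.$$
By induction $d_s$ is a polynomial in $v,\dots,v^{(s-1)}$ without constant term. Its linear part has coefficients $O(|\omega|^{-s})$. Its nonlinear part has coefficients $O(|\omega|^{-s-1})$ and does not contain $v^{(s-1)}$. Consequently:

(W) The linear part of $\mathcal R_s$ has coefficients $O(|\omega|^{-s})$ and contains derivatives of $v$ up to order $s$. The nonlinear part has coefficients $O(|\omega|^{-s-1})$, contains derivatives up to order $s-1$, and is at most quadratic in $v^{(s-1)}$.

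The error $q=z-z^{[s]}$ obeys
\begin{equation}\label{error}
q'+(2p+z+z^{[s]})\,q=-\mathcal R_s .
\end{equation}
Since $\Re p$ is bounded, Gronwall's inequality gives the next lemma.

\begin{lemma}\label{L2}
Let $v$ range over a bounded set of $C^\infty$. If $z-z^{[s]}=O(|\omega|^{-s})$ for every $s$ at one end of the interval, then the same holds on the whole interval, uniformly in $v$.
\end{lemma}

Note that $z^{[s]}=0$ outside the support of $v$.

\section{A shell with prescribed reflection}

A \emph{node} is a frequency $\omega_j$ together with a smooth function $p_j$, defined for large $x$. Consider a finite or infinite family of nodes with these properties:
\begin{itemize}
\item $|\Im\omega_j|\le\Gamma$, and $|\omega_i-\omega_j|\ge d>0$ for $i\ne j$;
\item as $x\to+\infty$, $y'-1\to0$ and $p_j-i\omega_jy'\to0$, with all derivatives and uniformly in $j$;
\item there is an involution $j\mapsto j^*$ with $\omega_{j^*}=-\bar\omega_j$ and $p_{j^*}=\bar p_j$.
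\end{itemize}
Put $\jp\omega=1+|\omega|$ and $\|c\|_s^2=\sum_j\jp{\omega_j}^{2s}|c_j|^2$ for $s=1,2,\dots$. A sequence is \emph{symmetric} if $c_{j^*}=\bar c_j$. Separation implies $\sum_j\jp{\omega_j}^{-2}<\infty$.

\begin{lemma}\label{L3}
There are $b,\delta_0>0$ such that the following holds for all large $X$. Let $\zeta$ be symmetric, with all norms finite and $\|\zeta\|_1\le\delta_0$. Then there is a real $v\in C_c^\infty(X-b,X+b)$ such that, for every $j$, the solution of $z_j'+2p_jz_j+z_j^2=v$ with $z_j(X+b)=0$ exists on the interval and has $z_j(X-b)=\zeta_j$. If $\|\zeta\|_s\le1$, then
$$\|v\|_{H^s}+\sup_{j,x}|z_j|\le C_s\|\zeta\|_s ,$$
with $C_s$ independent of $X$.
\end{lemma}

\emph{Proof.} Put $\tau=y(x)-y(X)$ and $E_j=\exp(2\int_X^xp_j)$. For fixed $b$ and $X\to\infty$ we have $E_j=e^{2i\omega_j\tau}(1+o(1))$, where the last factor converges in $C^\infty$ uniformly in $j$. In particular $E_j^{\pm1}$ is uniformly bounded. Since $(E_jz_j)'=E_j(v-z_j^2)$, we must solve
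\begin{equation}\label{moment}
-\int E_jv\,dx+Q_j(v)=\hat\zeta_j,\qquad Q_j=\int E_jz_j^2\,dx,\qquad \hat\zeta_j=E_j(X-b)\zeta_j .
\end{equation}

\emph{The linear term.} For a large number $L$ define
$$F_j(\xi)=e^{-\xi^2}\prod_{0<|\omega_i-\omega_j|\le L}\Big(1-\frac{\xi}{\omega_i-\omega_j}\Big)=\int_{\mathbb R}\varphi_j(\tau)e^{2i\xi\tau}d\tau .$$
Here $\varphi_j$ is $e^{-\tau^2}$ times a polynomial whose degree and coefficients are bounded uniformly in $j$. For $|\omega_i-\omega_j|\le L$ we have $F_j(\omega_i-\omega_j)=\delta_{ij}$. The product has at most $C\jp L$ factors, so for $|\xi|>L$ and $|\Im\xi|\le2\Gamma$,
\begin{equation}\label{tail}
|F_j(\xi)|\le e^{8\Gamma^2-|\xi|^2}(1+|\xi|/d)^{C\jp\xi},
\end{equation}
with $C$ independent of $L$. Take a real cutoff $\chi_0$, supported in $[-\frac12,\frac12]$ and equal to $1$ near $0$, and put
$$D_j=y'e^{-2i\omega_j\tau}\varphi_j(\tau)\chi_0(\tau/b),\qquad G_{ij}=\int E_iD_j\,dx-\delta_{ij}.$$
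Integration by parts gives $|G_{ij}|\le C_n\jp{\omega_i-\omega_j}^{-n}$ for every $n$. It also shows that $\int E_iD_j\,dx$ differs from $F_j(\omega_i-\omega_j)$ by at most $\epsilon\jp{\omega_i-\omega_j}^{-3}$, where $\epsilon$ is as small as we wish if first $b$ and then $X$ are large.

Using (\ref{tail}), choose $L$, $b$ and the lower bound on $X$, in this order, so that all row and column sums of $\jp{\omega_i-\omega_j}|G_{ij}|$ are at most $1/4$. We have $\jp{\omega_i}\le\jp{\omega_j}\jp{\omega_i-\omega_j}$ and $\jp{\omega_i}^s\le\jp{\omega_j}^s+C_s\jp{\omega_i-\omega_j}^s\jp{\omega_j}^{s-1}$. Schur's test then yields
\begin{equation}\label{G}
\|Gc\|_1\le\tfrac14\|c\|_1,\qquad \|Gc\|_s\le\tfrac14\|c\|_s+C_s\|c\|_{s-1}\quad(s\ge2).
\end{equation}

We seek $v$ in the form $v_c=\sum_jc_jD_j$. It is real for symmetric $c$, because $D_{j^*}=\bar D_j$. The Gram matrix of the functions $\jp{\omega_j}^{-n}D_j^{(n)}$ is $O(\jp{\omega_i-\omega_j}^{-2})$, again by parts. Hence $\|v_c\|_{H^s}\le C_s\|c\|_s$.

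\emph{The nonlinear term.} We have $z_j=-E_j^{-1}\int_x^{X+b}E_j(v-z_j^2)$. For small $\|v\|_{H^1}$ this equation has a unique small solution. For large $|\omega_j|$ integrate $E_jv=E_j'v/(2p_j)$ by parts. This gives, for all $j$,
\begin{equation}\label{low}
\sup|z_j|\le C\jp{\omega_j}^{-1}\|v\|_{H^1},\qquad\text{and so}\qquad \|Q\|_1\le C\|v\|_{H^1}^2 .
\end{equation}

Now let $s\ge2$, assume also $\|v\|_{H^{s-1}}\le B$, and take $|\omega_j|$ large. Solving (\ref{error}) and omitting the index $j$, we get
$$E(X-b)\,z(X-b)=\int\tilde E\,\mathcal R_s\,dx,\qquad \tilde E=E\exp\int_{X-b}^x(z+z^{[s]}).$$
The linear part of $\mathcal R_s$ is $E^{-1}(Ez^{[s]}_{\rm lin})'-v$, and $z^{[s]}_{\rm lin}$ has compact support. Its integral against $E$ is therefore exactly $-\int Ev$. Denoting the nonlinear part by $\mathcal R_s^{\rm nl}$, we find
$$Q=\int(\tilde E-E)\mathcal R_s\,dx+\int E\,\mathcal R_s^{\rm nl}\,dx .$$
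The derivatives of $v$ of order at most $s-2$ are bounded pointwise in terms of $B$. Thus $\|z+z^{[s]}\|_{L^1}\le C_B/|\omega|$, and (W) gives
$$\|\mathcal R_s\|_{L^1}\le C_B|\omega|^{-s}\|v\|_{H^s},\qquad \|\mathcal R_s^{\rm nl}\|_{L^1}\le C_B|\omega|^{-s-1}\|v\|_{H^s}.$$
It follows that $|Q_j|\le C_B|\omega_j|^{-s-1}\|v\|_{H^s}$. Use this bound above a threshold so high that the tail of $\sum\jp{\omega_j}^{-2}$ is small, and use (\ref{low}) below it. The result is
\begin{equation}\label{high}
\|Q(v_c)\|_s\le\tfrac14\|c\|_s+C_{s,B}\|c\|_1 .
\end{equation}

\emph{The fixed point.} Equation (\ref{moment}) reads $c=\mathcal Tc$, where $\mathcal Tc=-\hat\zeta-Gc+Q(v_c)$. Put $B_1=2\|\hat\zeta\|_1$. For small $\delta_0$, (\ref{G}) and (\ref{low}) show that $\|c\|_1\le B_1$ implies $\|\mathcal Tc\|_1\le B_1$. For $s\ge2$ and $\|c\|_{s-1}\le B_{s-1}$, (\ref{G}) and (\ref{high}) give
$$\|\mathcal Tc\|_s\le\|\hat\zeta\|_s+\tfrac12\|c\|_s+C_s'B_{s-1},$$
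where $C'_s$ depends only on an upper bound for $B_{s-1}$. Define $B_s=2(\|\hat\zeta\|_s+C_s'B_{s-1})$.

The symmetric sequences with $\|c\|_s\le B_s$ for all $s$ form a convex set, compact in the norm $\|\cdot\|_1$, which $\mathcal T$ maps into itself. Each component of $\mathcal T$ is continuous, so $\mathcal T$ is continuous on this set. Schauder's theorem provides a fixed point, and the corresponding $v_c$ is smooth. Finally, $B_s\le C_s\|\zeta\|_s$ when $\|\zeta\|_s\le1$, by induction on $s$. $\square$

\section{Konoplya--Zhidenko vs Kerr black holes}

We now add shells one after another. The construction will serve both theorems, so we allow an initial potential that vanishes for $x\ge X_0$.

Each member $j$ of $\S$ defines a node, with $p_j$ taken from (\ref{asympt}) for the given $\eta$. Let $u_j$ be an ingoing solution for the potential built so far, and let $z_j=u_j'/u_j-p_j$. We assume:

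(H) In each strip, $z_j(X_0)=O(|\omega_j|^{-s})$ for every $s$ as $|\omega_j|\to\infty$.

This assumption is empty in case (a). By Lemma~\ref{L2}, the same estimate then holds to the right of any finite number of smooth shells placed in $x>X_0$.

We add one more node, $\omega_0=0$ with $p_0=\varrho'/\varrho$, and let $z_0$ solve (\ref{riccati}) with $z_0(X_0)=0$. It will turn the potential into a conformal factor.

Choose $0<\Gamma_0<\Gamma_1<\dots\to\infty$, with $\Gamma_0$ below all damping rates in $\S$. Let $\S_k$ consist of the node $0$ and the modes with $|\Im\omega_j|\le\Gamma_k$. Fix $\delta>0$. At stage $k\ge1$ we add at most two shells, to the right of all earlier ones and of any prescribed point, so that:
\begin{enumerate}
\item for $j\in\S_{k-1}$, $z_j=0$ on both sides of each new shell;
\item for $j\in\S_k$, $z_j=0$ to the right of the new shells;
\item on the new shells, for $n\le N+k$ and $j\in\S_{k-1}$,
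\begin{equation}\label{size}
|v^{(n)}|+|z_0^{(n)}|+|z_j|\le2^{-k}\delta\,e^{-\Gamma_{k-1}x}.
\end{equation}
\end{enumerate}
Derivatives of $z_0$ are controlled by those of $v$ through (\ref{riccati}).

\emph{First shell.} Call a mode $j\in\S_k\setminus\S_{k-1}$ \emph{exceptional} if $u_j$ is proportional to the decaying solution $\tilde\psi_j$ to the right of the existing shells. This means $z_j=\tilde p_j-p_j$, so by (H) there are only finitely many such modes.

If there are any, apply Lemma~\ref{L3} to the nodes $\S_{k-1}$ with data $0$, together with the nodes $(-\omega_j,\tilde p_j)$ of the exceptional modes with a small real datum $\gamma\ne0$. The solution that equals $\tilde\psi_j$ to the right of the new shell has logarithmic derivative $\tilde p_j+\gamma$ at its left end. It is not proportional to $u_j$, so $j$ is no longer exceptional.

As $\gamma\to0$ the shell tends to zero in $C^\infty$. By Lemma~\ref{L2}, the modes above a threshold independent of $\gamma$ stay non-exceptional. The finitely many other non-exceptional modes stay so by continuity. For small $\gamma$, (\ref{size}) holds as well.

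\emph{Second shell.} Take a point $x_1$ beyond the existing shells. By (\ref{asympt}) we may assume $\Re p_j\ge\frac34\Gamma_{k-1}$ on $x\ge x_1$ for all $j\in\S_k\setminus\S_{k-1}$. Normalize the outgoing solutions by $\psi_j(x_1)=1$. For $x\ge x_1$,
$$u_j=\psi_j\Big(\alpha_j+\beta_j\int_{x_1}^x\psi_j^{-2}\Big),\qquad z_j=\frac{\beta_j\psi_j^{-2}}{\alpha_j+\beta_j\int_{x_1}^x\psi_j^{-2}} .$$
The denominator has a nonzero limit at infinity, because $j$ is not exceptional. The integrals are uniformly bounded, and $\beta_j/\alpha_j=z_j(x_1)$ decreases faster than any power of $|\omega_j|$. Hence the data $\zeta_j=z_j(X-b)$, $j\in\S_k$, which vanish on $\S_{k-1}$, satisfy
$$\|\zeta\|_s\le C_s\exp(-\tfrac32\Gamma_{k-1}X)$$
for every $s$ and all large $X$. Lemma~\ref{L3} provides a shell with properties 1 and 2. Its constants do not depend on $X$, so (\ref{size}) holds when $X$ is large enough. This completes stage $k$.

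\emph{The limit.} Let the shells recede to infinity. By (\ref{size}) their sum is smooth and negligible at $+\infty$. For $j\in\S_k$, beyond the shells of stage $k$, the mismatch $z_j$ is supported in the later shells and obeys (\ref{size}) there. Therefore
$$u_j={\rm const}\cdot\psi_j\exp\Big(-\int_x^\infty z_j\Big)$$
differs from a multiple of $\psi_j$ by a negligible term. So $u_j$ is outgoing, and $j$ is a mode.

Extend $z_0$ by zero to $x<X_0$ and put
\begin{equation}\label{Omega}
\Omega_{\rm out}=\exp\Big(-\int_x^\infty z_0\Big).
\end{equation}
This function is positive, it is constant to the left of the first shell, and $\Omega_{\rm out}-1$ is negligible at $+\infty$. The logarithmic derivative of $\Omega_{\rm out}\varrho$ is $p_0+z_0$. By (\ref{riccati}), the potential that $\Omega_{\rm out}$ produces in (\ref{radial}) is exactly the sum of the shells.

To prove Theorem~\ref{T1}, start from the zero potential, place all shells in $r>r_1$, take $\delta$ small and set $\Omega=\Omega_{\rm out}$. $\square$

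Thus \emph{infinitely many exact Kerr frequencies are compatible with any value of $\eta$}.

\section{Conformally deformed vs Kerr black holes}

To prove Theorem~\ref{T2} we need a large deformation of the horizon that reflects very little. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ for $x\le-X_0-2$ and $\chi=0$ for $x\ge-X_0-1$. For $\Lambda\ge1$ put
\begin{equation}\label{ramp}
\Omega_{\rm in}=e^{\phi_\Lambda},\qquad \phi_\Lambda(x)=\ln\Omega_*\,\frac{\int_x^{0}\chi(s)g(s/\Lambda)\,ds}{\int_{-\infty}^0\chi(s)g(s/\Lambda)\,ds},\qquad g(s)=(1-s)^{-(1-s)},
\end{equation}
with $\phi_\Lambda=0$ for $x\ge0$. This factor equals $1$ for $x\ge-X_0-1$ and tends to $\Omega_*$ at the horizon. Its potential is
$$v_\Lambda=\phi_\Lambda''+\phi_\Lambda'^2+2\phi_\Lambda'\varrho'/\varrho .$$
The denominator in (\ref{ramp}) is comparable to $\Lambda$, so $v_\Lambda=O(1/\Lambda)$ with all derivatives on the real line.

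For $\vartheta<\pi/2$ and $|\arg(1-s)|\le\vartheta$, $|1-s|\ge1$, we have
$$\ln|g(s)|\le-|1-s|\,(\cos\vartheta\,\ln|1-s|-2).$$
Hence, in the sector $|\arg(-x-X_0-2)|<\vartheta$, the potential $v_\Lambda$ is holomorphic, is $O(1/\Lambda)$, and decays faster than any exponential for each fixed $\Lambda$.

\emph{Compact sets of labels.} Apply Lemma~\ref{L1} with $h=p^{\rm in}$, $w=v_\Lambda$ and $\nu=-e^{\pm i\vartheta}$ for $\pm\Re\sigma>0$. The condition on $\Re(\nu h)$ holds by (\ref{asympt}) if $\vartheta$ is close to $\pi/2$ and the vertex of the sector is moved far enough to the left. For large $\Lambda$ we obtain a solution $z=O(1/\Lambda)$. By the bound along rays it is negligible at $-\infty$, so $p^{\rm in}+z$ belongs to the ingoing solution of the deformed equation.

Continuous dependence on the coefficients over a finite interval now gives the following statement.

(C) As $\Lambda\to\infty$, the suitably normalized ingoing solution and its derivative converge to the Kerr ones at each fixed $x$, uniformly near any compact set of labels.

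\emph{Large multipoles.} In case (b) we must verify (H), and we shall do so uniformly in $\Lambda\ge1$. By mirror symmetry it suffices to take $\Re\omega>0$.

For large $\ell$ in a given strip, Lemma~\ref{L1} applies as above in the sector with vertex $-X_0-2$ and $\vartheta=\pi/4$, with $\mu$ comparable to $\ell$. It gives $z=O(1/\ell)$, and Cauchy's estimates give the same for all derivatives near $x=-X_0-3$. Comparing the identity $z=(v_\Lambda-z'-z^2)/(2p^{\rm in})$ with (\ref{WKB}), we get $z-z^{[s]}=O(\ell^{-s-1})$ there, by induction on $s$. Lemma~\ref{L2} then gives $z(-X_0)=O(\ell^{-s})$ for every $s$.

It remains to cross the potential barrier on $[-X_0,X_0]$, where $v_\Lambda=0$. On this interval $A$ has a single nondegenerate maximum $1/(27M^2)$, at a point $x_p$. Put
$$P=\lambda\Big(\frac1{27M^2}-A\Big)+\ell,\qquad \mathcal E=|u'|^2+P|u|^2 .$$
By (\ref{lattice}), $U-P=O(\ell)$. Moreover, $P$ is comparable to $\ell^2(x-x_p)^2+\ell$, and $|P'|\le C\ell^2|x-x_p|$. So every solution of $u''+Uu=0$ satisfies
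$$|\mathcal E'|\le\Big(\frac{|U-P|}{\sqrt P}+\frac{|P'|}{P}\Big)\mathcal E\le\frac{C\,\mathcal E}{|x-x_p|+\ell^{-1/2}} .$$
Integration shows that Cauchy data grow or shrink across the barrier by at most a factor $\ell^{C}$.

The Schwarzschild mode $\psi_j$ is both ingoing and outgoing. Normalize $u_j=\psi_j=1$ at $-X_0$. The Cauchy data of $u_j-\psi_j$ are $O(\ell^{-s})$ for every $s$ at $-X_0$, and therefore also at $X_0$. The data of $\psi_j$ at $X_0$ are at least $\ell^{-C}$ in size. Since $\psi_j'=p_j\psi_j$ with $p_j=O(\ell)$, this gives $|\psi_j(X_0)|\ge\ell^{-C-2}$ for large $\ell$. Hence (H) holds.

\emph{Proof of (i).} Choose $\Gamma_1>2+2\max_K|\Im\omega|$. We modify the first stage of Sec.~V by keeping its shell at a fixed position $X$, allowed by Lemma~\ref{L3} for the nodes $\S_1$.

As $\Lambda\to\infty$, each mismatch $\zeta_j=z_j(X-b)$ tends to zero by (C), because $j$ is a Kerr mode; also $\zeta_0=0$. By (H) and Lemma~\ref{L2}, these mismatches decrease faster than any power of $|\omega_j|$, uniformly in $\Lambda$. So $\|\zeta\|_s\to0$ for every $s$. For large $\Lambda$, Lemma~\ref{L3} gives a shell that cancels all of them, and this shell tends to zero in $C^\infty$.

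Carry out the stages $k\ge2$ as in Sec.~V, with $\delta=1/\Lambda$, and set $\Omega=\Omega_{\rm in}\Omega_{\rm out}$. Each factor is constant where the other varies, so their potentials add. Every member of $\S$ is then a mode, and $\Omega_h=\Omega_*\Omega_{\rm out}(-\infty)\to\Omega_*$.

\emph{Proof of (ii).} By (\ref{size}) and the smallness of the first shell,
$$\int_{X_0}^\infty|v|\,e^{(\Gamma_1-1/2)x}dx\to0\qquad(\Lambda\to\infty).$$
For labels near $K$, the solutions with $v=0$ grow at large $x$ with an exponential rate below $\max_K|\Im\omega|+\frac12$. The Volterra equation therefore shows that the outgoing solution converges to the Kerr one, uniformly near $K$. Together with (C), this implies that the Wronskian, which is holomorphic in $(\omega,\lambda)$, converges uniformly near $K$ to the Kerr Wronskian.

A point of $K$ that is not a Kerr mode thus has a neighborhood free of modes for large $\Lambda$. A simple Kerr mode in $\S$ has, by Rouch\'e's theorem, a neighborhood containing exactly one mode, and by (i) this is the Kerr mode itself. Surround each remaining Kerr mode in $K$ by its $\varepsilon$-neighborhood. Finitely many of these neighborhoods cover $K$, which proves (ii) for large $\Lambda$. $\square$

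\section{Conclusion}

We have shown that the degeneracy found in \cite{KZ} is not only an effect of experimental error or of using few modes. At fixed mass and spin, a black hole can have almost any horizon area while it keeps the Kerr shadow, temperature and electromagnetic spectrum, and infinitely many scalar Kerr frequencies exactly. Without rotation it keeps all of them. Unlike the duality of \cite{Globlek}, the construction applies to the Schwarzschild and Kerr black holes, and it allows a continuum of horizon areas.

The results have several limits.
\begin{enumerate}
\item We have not proved full isospectrality. Outside $K$ the deformed black hole may have additional modes, and for $a\neq0$ we have not excluded growing ones there.
\item For $a\ne0$ we keep only finitely many modes in each strip. The omitted modes lie in $|\Re\omega|>f(|\Im\omega|)$, where $f$ may grow as fast as one likes.
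\item As in \cite{KZ}, the field is a test field. We impose no field equations or energy conditions and make no claim about gravitational perturbations.
\item Equal frequencies do not imply equal waveforms. Theorem~\ref{T1} exploits spectral instability, and we expect the prompt signal to stay close to that of the uncorrected metric, as in \cite{Berti}. In Theorem~\ref{T2} we have not estimated $\Lambda$, and for large $\Lambda$ the metric differs appreciably from Kerr only very near $r_+$.
\end{enumerate}

To close the window with scalar waves it is therefore not enough to confirm predicted frequencies, however precisely. For the Schwarzschild black hole even confirming all of them is not enough. One needs further information, such as excitation amplitudes or the absence of other modes over an unbounded range.

\end{document}
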